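\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CT}{\mathit{CT}}
\newcommand{\Inev}{\mathit{Inev}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\val}{\mathit{val}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Flat}{\mathit{Flat}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\pagestyle{headings}

\title{Approximating the concurrency threshold of sound free-choice workflow nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The concurrency threshold of a workflow is the largest number $k$ of tasks that can be active at the same time. Meyer, Esparza and V\"olzer proved that computing it is NP-hard for sound free-choice workflow nets. We determine the difficulty of the problem much more precisely.

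For a sound free-choice workflow net with $n$ nodes, cyclic or not, we compute $k$ exactly in time $2^{O(k)}n^{O(1)}$, and within a factor $k^{O(\log\log\log n/\log\log n)}$ in polynomial time. In the other direction, achieving any constant factor is NP-hard, already for acyclic nets. Under the Exponential Time Hypothesis, the exact algorithm is optimal up to the constant in the exponent, and not even quasi-polynomial time suffices for a factor $n^{O(1/\log\log n)}$. This determines the exponent of the best approximation factor up to a factor $O(\log\log\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{workflow graph} is a flow chart in which control can split into concurrent branches and be joined again. Process modeling languages like BPMN are built around such graphs, and their analysis is usually carried out on the equivalent \emph{free-choice workflow nets}~\cite{FFV15}. The standard correctness requirement, \emph{soundness}, excludes deadlocks and similar errors.

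Every task of a workflow occupies a resource, say a clerk or a processor, while it runs. The \emph{concurrency threshold}, introduced by Botezatu, V\"olzer and Thiele~\cite{BVT16}, is the largest number of tasks that can be active together. With this many resources no task ever waits for one. A workflow without choices is just a partial order of tasks, and its threshold is the width of this order. Choices change the picture. Consider a step that can be carried out in two ways, and two later tasks $u$ and $v$. The first way delays $u$ until the step is over, and the second delays $v$. The step can then overlap with $u$ or with $v$, but not with both, and so it behaves like an edge in an independent set problem.

With this gadget Meyer, Esparza and V\"olzer~\cite{MEV18} proved that deciding if the threshold is at least $k$ is NP-complete for sound free-choice workflow nets. They also gave a linear programming bound, which is exact for marked graphs and on all their benchmarks, but has no guaranteed ratio in general. Later work provides fast algorithms for deciding whether \emph{given} places can be marked together~\cite{PKB24,PSA26}. For the threshold itself we know of no nontrivial approximation guarantee, no hardness of approximation, and no fixed-parameter algorithm.

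We supply all three. Let $n$ be the number of nodes of the net. We first show that ``threshold at least $k$'' can be decided in time $16^k n^{O(1)}$ (Theorem~\ref{thm:exact}). So the problem is easy when the threshold is small, however large the state space is. This is the typical case: the median threshold in the benchmarks of~\cite{MEV18} is $3$. We then use this algorithm as a subroutine to find in polynomial time
\[
 k^{\,1-O(\log\log\log n/\log\log n)}
\]
simultaneously active tasks, where $k$ is the threshold (Theorem~\ref{thm:approx}). The approximation factor is $n^{o(1)}$. This separates the problem from independent set, the source of its NP-hardness.

Not much more is possible. We strengthen the hardness result of~\cite{MEV18} to every constant approximation factor (Theorem~\ref{thm:gap}). Under the Exponential Time Hypothesis (ETH) we rule out the factor $n^{c/\log\log n}$ for \emph{every} constant $c$ (Theorem~\ref{thm:eth}). Hence the term $\log\log\log n$ in our guarantee cannot be replaced by a constant. We do not know whether it can be replaced by a function that grows more slowly.

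Several ingredients come from earlier work. We remove cycles by a variant of the loop decomposition of Prinz, Choi and Ha~\cite{PCH22}; see also~\cite{PASC}. Our decomposition of acyclic nets into zones is a form of control dependence~\cite{FOW87}. It is related to the decomposition theorem of Esparza, Muscholl and Walukiewicz~\cite{EMW17} and to the use of post-dominance in~\cite{PSA26}. We prove the versions we need. The exact algorithm exploits closure under pointwise minima, as for the ordered constraints of~\cite{JC95}, and the approximation algorithm uses the sampling argument for unique coverage~\cite{DFHS08}. The lower bounds rest on the PCP of Moshkovitz and Raz~\cite{MR10}, on set systems in the style of~\cite{LY94}, and on self-improvement by products as in~\cite{KMR97}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:graphs} translates nets into choice graphs. Sections~\ref{sec:exact} and~\ref{sec:approx} present the two algorithms. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} concludes. Two proofs are given in the Appendix.

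\section{Preliminaries}\label{sec:prelim}

\subsubsection{Workflow nets.}
We use the definitions of~\cite{MEV18}. Let $N=(P,T,F)$ be a Petri net and $n=|P|+|T|$. We write ${}^\bullet x$ and $x^\bullet$ for the preset and postset of a node. The net is \emph{free-choice} if the postsets of any two places are equal or disjoint. A \emph{workflow net} has a set $I$ of input places without incoming arcs and a set $O$ of output places without outgoing arcs, and each of its nodes lies on a path from $I$ to $O$. The initial marking $M_I$ and the final marking $M_O$ put one token on each place of $I$ and of $O$, respectively. The net is \emph{sound} if $M_O$ can be reached from every reachable marking, $M_O$ is the only reachable marking with at least $|O|$ tokens in $O$, and every transition can occur.

\subsubsection{Concurrency threshold.}
Some places are \emph{tasks}; in~\cite{MEV18} these are the places of positive duration. A set of tasks is \emph{concurrent} if some reachable marking marks all of them. Sound free-choice workflow nets are 1-safe, so the \emph{concurrency threshold} $\CT(N)$ is the largest size of a concurrent set. By adding two places that are not tasks and two transitions, we may assume $I=\{i\}$ and $O=\{o\}$. An algorithm approximates the threshold \emph{within a factor $\rho$} if it returns a number between $\CT(N)/\rho$ and $\CT(N)$.

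\subsubsection{Agents.}
If we add a transition from $o$ to $i$ to a sound free-choice workflow net, we obtain a live and bounded system~\cite{Aalst97}, which is covered by S-components~\cite{DE95}. We call the components of a cover \emph{agents}, and let $\dom(p)\neq\emptyset$ be the set of agents containing the place $p$. We only use the following properties. The sets $\dom(i)$ and $\dom(o)$ contain all agents. For every transition $t$, the domains of the places of ${}^\bullet t$ are pairwise disjoint, so are those of $t^\bullet$, and both families have the same nonempty union $\dom(t)$. Hence at every reachable marking each agent sits on exactly one marked place.

\subsubsection{Orders and complexity.}
By Dilworth's theorem, the largest size of an antichain of a finite partial order equals the least number of chains that cover it. Both can be found in polynomial time~\cite{Ful56}. Logarithms are binary, and $\lg x=1+\log x$. The function $x/\lg x$ is nondecreasing on the positive integers. ETH implies that 3SAT cannot be solved in time $2^{o(\nu)}$, where $\nu$ is the number of variables plus clauses, and that independent set cannot be solved in time $2^{o(|V|+|E|)}$~\cite{IPZ01}.

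\section{Choice graphs}\label{sec:graphs}

Our algorithms work on acyclic graphs that satisfy one consequence of soundness, which we call consistency. We reduce nets to such graphs, and then show that consistency gives every run the structure of a tree.

\subsection{Sound free-choice nets reduce to consistent choice graphs}

A \emph{choice graph} $\Gamma$ is a finite directed acyclic graph with a root $r$ from which all nodes are reachable. Some nodes with at least one successor are \emph{choice nodes}. Some of the remaining nodes are \emph{weighted} and carry a weight in $\mathbb{N}$. We write $\wt(A)$ for the total weight of a set $A$, and $x\le y$ if there is a path from $x$ to $y$.

A \emph{strategy} $\sigma$ selects a successor $\sigma(v)$ of every choice node $v$. A \emph{$\sigma$-path} is a path that leaves every choice node $v$ through $\sigma(v)$. We let $R_\sigma(v)$ be the set of nodes reachable from $v$ by $\sigma$-paths, including $v$.

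\begin{definition}
A choice graph is \emph{consistent} if for all $\sigma$ and $v$, and all $x,y\in R_\sigma(v)$ with $x\le y$, we have $y\in R_\sigma(x)$. A \emph{solution} of $\Gamma$ is an antichain of weighted nodes contained in some set $R_\sigma(r)$. The \emph{value} $\val(\Gamma)$ is the largest weight of a solution.
\end{definition}

It suffices to check consistency for $v=r$, because $\sigma$ can be made to follow a path from $r$ to $v$ without changing $R_\sigma(v)$. We always assume that $r$ is a choice node with two successors, one of which is an unweighted sink with no other predecessor. This can be arranged by adding a new root.

\begin{proposition}\label{prop:reduction}
From a sound free-choice workflow net $N$ one can compute in polynomial time consistent choice graphs $\Gamma_1,\ldots,\Gamma_q$, except for the weights of their calls, with the following properties.
\begin{enumerate}
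\item[(1)] Every weighted node of $\Gamma_j$ is either a task of $N$, with weight $1$, or a \emph{call} of a graph $\Gamma_i$ with $i<j$, with weight $\val(\Gamma_i)$.
\item[(2)] $\val(\Gamma_q)=\CT(N)$, and $\val(\Gamma_j)\le n$ for every $j$.
\item[(3)] Choose a solution of $\Gamma_q$, then a solution of the called graph for every call in it, and so on. The tasks so chosen are distinct and form a concurrent set.
\end{enumerate}
\end{proposition}

The proof is in the Appendix. An acyclic net yields a single graph, and a call stands for the body of a loop. In the rest of the paper all choice graphs are consistent.

\subsection{Zones}

The set of \emph{inevitable} nodes of $v$ and the \emph{zone} of $v$ are
\begin{align*}
\Inev(v)&=\textstyle\bigcap_\sigma R_\sigma(v),\\
Z(v)&=\{y\ge v\mid \text{no $z\in\Inev(v)\setminus\{v\}$ satisfies $z\le y$}\}.
\end{align*}
Intuitively, the zone contains the nodes whose occurrence is decided by the choice at $v$ and the choices nested in it. We have $Z(v)=\{v\}$ if $v$ is not a choice node, and $Z(r)$ contains all nodes. If $b\in\Inev(w)$ then $\Inev(b)\subseteq\Inev(w)$, and if $b\le x\le y\in Z(b)$ then $x\in Z(b)$.

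These sets can be computed in polynomial time. Indeed, $\Inev(v)\setminus\{v\}$ is the intersection of the sets $\Inev(u)$ over the successors $u$ of $v$ if $v$ is a choice node, and their union otherwise. To see this, note that a single strategy can pick, at every choice node where this is possible, a successor from which a given node is not inevitable.

For a choice node $v$ with successor $t$ we define the set of \emph{children} $\Ch(v,t)=\Inev(t)\setminus\Inev(v)$. So $\Inev(t)$ is the disjoint union of $\Ch(v,t)$ and $\Inev(v)\setminus\{v\}$.

\begin{lemma}\label{lem:zones}
\begin{enumerate}
\item[(a)] If $x\le z\le y$ and $y\in\Inev(x)$, then $y\in\Inev(z)$.
\item[(b)] If $b\in\Inev(w)$ and $w\le x\le y\in Z(b)$, then $x\le b$ or $x\in Z(b)$. The zones of the nodes of $\Inev(w)$ partition $\{y\mid y\ge w\}$.
\item[(c)] Let $v$ be a choice node. The sets $R_\sigma(b)\cap Z(b)$ for $b\in\Ch(v,\sigma(v))$ partition $(R_\sigma(v)\cap Z(v))\setminus\{v\}$, and $Z(b)\subseteq Z(v)$ for all these $b$.
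\end{enumerate}
\end{lemma}
\begin{proof}
(a) Change an arbitrary strategy $\sigma$ so that it follows a path from $x$ to $z$. This does not affect $R_\sigma(z)$. Now $z,y\in R_\sigma(x)$, and so $y\in R_\sigma(z)$.

(b) Assume $x\not\le b$ and $x\notin Z(b)$. Then $b\not\le x$. Let $z$ be the first node with $z\ge b$ on a path from $x$ to $y$. We have $z\in Z(b)\setminus\{b\}$, and so $z\notin\Inev(b)$. Define $\sigma$ on the nodes $\ge b$ so that $z\notin R_\sigma(b)$, and on the other nodes so that it follows a path from $w$ through $x$ to $z$. Then $b,z\in R_\sigma(w)$ and $b\le z$, contradicting consistency.

Every $y\ge w$ lies in the zone of any maximal $b\in\Inev(w)$ with $b\le y$. Assume $y\in Z(b)\cap Z(b')$ for distinct $b,b'\in\Inev(w)$. By the first claim with $x=b'$, the two nodes are comparable, say $b<b'$. Then $b'\in\Inev(b)$ by (a), contradicting $y\in Z(b)$.

(c) Let $t=\sigma(v)$. By (b) and consistency, $R_\sigma(v)\setminus\{v\}=R_\sigma(t)$ is partitioned by the sets $R_\sigma(b)\cap Z(b)$ with $b\in\Inev(t)$. If $b\in\Inev(v)\setminus\{v\}$, then $Z(b)$ is disjoint from $Z(v)$. If $b$ is a child, then by (b) for $w=t$ its zone is disjoint from the zones of all nodes of $\Inev(v)\setminus\{v\}$. So $Z(b)\subseteq Z(v)$ by (b) for $w=v$. \qed
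\end{proof}

By part (c), the set $R_\sigma(v)\cap Z(v)$ carries a tree $\cT_\sigma(v)$ with root $v$, in which the children of a choice node $u$ are the nodes of $\Ch(u,\sigma(u))$. This tree depends only on the choices made in $Z(v)$. We count every node among its own ancestors and descendants, and call two nodes \emph{unrelated} if neither is an ancestor of the other.

The descendants of a node lie in its zone. So nodes of the tree that are incomparable, or have disjoint zones, are unrelated. Conversely, applying part (b) to the children of the lowest common ancestor gives:
\begin{quote}
(T) If $b$ and $b'$ are unrelated, then $Z(b)\cap Z(b')=\emptyset$. If moreover $x\in Z(b)$, $y\in Z(b')$ and $x\le y$, then $x\le b'$.
\end{quote}

A \emph{solution at $v$} is an antichain of weighted nodes of some tree $\cT_\sigma(v)$. The solutions at $r$ are the solutions of $\Gamma$. A set $A$ \emph{avoids} a node $c$ if no $x\in A$ satisfies $x\le c$. We often use two trivial facts: a set that avoids $c$ avoids every $c'\le c$, and a solution at $b$ avoids every $c$ with $b\not\le c$.

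\begin{lemma}\label{lem:combine}
Let $b_1,\ldots,b_m$ be pairwise unrelated nodes of $\cT_\sigma(v)$. For each $j$ let $A_j$ be a solution at $b_j$ that avoids all $b_l$ with $l\ne j$. Then the $A_j$ are disjoint, and their union is a solution at $v$.
\end{lemma}
\begin{proof}
By (T), the sets are disjoint and their union is an antichain. On each zone $Z(b_j)$ replace $\sigma$ by a strategy witnessing $A_j$. No proper ancestor of any $b_l$ lies in one of these zones. So the new tree still contains all $b_j$, and it contains $A_j$ among the descendants of $b_j$. \qed
\end{proof}

\section{Exact computation}\label{sec:exact}

We solve a slightly more general problem, which we need again in Section~\ref{sec:approx}. Fix a node $a$. An \emph{item} is a triple $(b,A,s)$, where $b\in Z(a)$, $A$ is a nonempty solution at $b$, and $s$ is a positive integer, the \emph{score}. We say that the item avoids $c$ if $A$ does. A set of items is \emph{compatible} if their nodes are pairwise unrelated in some tree $\cT_\sigma(a)$, and every item avoids the nodes of the others.

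\begin{lemma}\label{lem:pack}
Given $a$, a list of items, and $L\ge1$, let $s^*$ be the largest total score of a compatible set of items from the list. In time $16^L$ times a polynomial, one can find items of total score at least $\min(L,s^*)$ whose solutions are disjoint and together form a solution at $a$.
\end{lemma}
\begin{proof}
We define blocks and packings recursively. A \emph{block} at a node $b\ge a$ is a set of items of one of three kinds: the empty set, a single item with node $b$, or, if $b$ is a choice node, the union of a packing of $\Ch(b,t)$ for some successor $t$. Let $Y\subseteq\Inev(w)$ with $w\ge a$. A \emph{packing} of $Y$ assigns a block at $b$ to every $b\in Y$, in such a way that the items of each block avoid all other nodes of the \emph{support}. The support is the set of nodes with a nonempty block. The score of a packing is the total score of its items.

By Lemma~\ref{lem:combine} and induction, the solutions in a block at $b$ are disjoint and form a solution at $b$. Likewise, those in a packing are disjoint and form a solution at $a$. Indeed, the nodes of the support lie in $Z(a)$, have disjoint zones, and belong to $\cT_\sigma(a)$ for any $\sigma$ that follows a path from $a$ to $w$. Conversely, every compatible set is a block at $a$. This follows by induction along the tree, since an item that avoids a node also avoids its ancestors. So it suffices to find a packing of score at least $L$, or a best packing of $\Inev(a)$. We stop as soon as we meet a packing of score at least $L$.

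\smallskip\noindent\emph{Domination.}
A packing $\pi$ \emph{dominates} a packing $\pi'$ of the same set if its score is at least that of $\pi'$, and every node in the support of $\pi$ is $\le$ some node in the support of $\pi'$. We have the following exchange property.
\begin{quote}
(E) Let $Y$ be upward closed in $Y'$, and let $\pi'$ be a packing of $Y'$. If we replace the restriction of $\pi'$ to $Y$ by a packing that dominates this restriction, we obtain a packing that dominates $\pi'$.
\end{quote}
Indeed, blocks in $Y$ automatically avoid the nodes of $Y'\setminus Y$. The blocks in $Y'\setminus Y$ avoid the old support in $Y$, and hence the new one.

\smallskip\noindent\emph{Reducing a family.}
Given a family of packings of $Y$ with scores below $L$, we compute at most $4^L$ packings such that each member of the family is dominated by one of them. Let $Y^+$ be the union of the supports. If $Y^+$ contains an antichain of size $L$, then one nonempty block for each of its nodes gives a packing of score at least $L$, and we stop. Otherwise we partition $Y^+$ into fewer than $L$ chains. The \emph{profile} of a packing is the vector of its scores on these chains. There are at most $\binom{2L}{L}\le4^L$ profiles.

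Two packings $\pi,\pi'$ with the same profile can be merged. On each chain of positive score, compare the greatest support nodes of $\pi$ and $\pi'$, and take the blocks of the packing for which this node is smaller, breaking ties arbitrarily. To see that the result is a packing, let the block at $b$ come from $\pi$, and let $b'$ be a support node on a chain taken from $\pi'$. Then $b'\le b''$ for some support node $b''$ of $\pi$ on that chain. Since $b''\ne b$, the block avoids $b''$ and hence $b'$. The result has the same profile and dominates both $\pi$ and $\pi'$. Repeated merging leaves one packing per profile.

\smallskip\noindent\emph{Dynamic programming.}
For every $v\ge a$, in reverse topological order, we compute a reduced family $\cF(v)$ that dominates all packings of $\Inev(v)$. List $Y=\Inev(v)\setminus\{v\}$ as $b_1,\ldots,b_m$ in reverse topological order, and let $Y_j=\{b_1,\ldots,b_j\}$. Both $Y_{j-1}$ and, by Lemma~\ref{lem:zones}(a), $\Inev(b_j)$ are upward closed subsets of $Y_j$.

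Given a dominating family for $Y_{j-1}$, extend each member by the block at $b_j$ of each member of $\cF(b_j)$, and keep the results that are packings. Applying (E) first to $\Inev(b_j)$ and then to $Y_{j-1}$ shows that these at most $16^L$ packings dominate all packings of $Y_j$. We reduce them and continue.

It remains to add $v$. By (E), the packings of $\Inev(v)$ whose block at $v$ is empty or a single item are dominated by extensions of the family for $Y$ by such a block. A packing whose block at $v$ comes from a successor $t$ is obtained from a packing of $\Inev(t)=\Ch(v,t)\cup Y$ by uniting the blocks of the children. Uniting preserves domination, because $Y$ is upward closed in $\Inev(t)$ and $v$ is the least node of $\Inev(v)$. So these packings are dominated by those obtained from $\cF(t)$. Reducing all these candidates gives $\cF(v)$. \qed
\end{proof}

\begin{theorem}\label{thm:exact}
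The following problem can be solved in time $16^kn^{O(1)}$:
\begin{quote}
{\bf Given}: A sound free-choice workflow net $N$ and a number $k$.\\
{\bf Decide}: Does $\CT(N)\ge k$ hold?
\end{quote}
Under ETH it cannot be solved in time $2^{o(k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
For $j=1,\ldots,q$ we compute a number $w_j$ with $\min(k,\val(\Gamma_j))\le w_j\le\val(\Gamma_j)$. Give each call of $\Gamma_i$ the weight $w_i$. Apply Lemma~\ref{lem:pack} with $a=r$, $L=k$, and one item $(x,\{x\},\wt(x))$ for each node $x$ of positive weight. Let $w_j$ be the score found. Every solution yields a compatible set, so $w_j$ satisfies both bounds. Finally, $\CT(N)\ge k$ iff $w_q\ge k$.

The reduction of~\cite{MEV18} maps an instance $((V,E),k')$ of independent set to an instance of our problem with $k=2|E|+k'$. This gives the lower bound. \qed
\end{proof}

\section{Approximation}\label{sec:approx}

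The obstacle to dynamic programming is that a partial solution may have to avoid an arbitrary set of later nodes. Our algorithm only remembers a best solution avoiding \emph{one} node. We show that this costs a factor polylogarithmic in $K$ whenever the size of the subproblems drops by a factor $K$. Lemma~\ref{lem:pack} lets us make $K$ larger than a parameter $L$ in every step.

\begin{theorem}\label{thm:approx}
There is a constant $L_0$ such that, given a sound free-choice workflow net $N$ and an integer $L\ge L_0$, one can compute in time $16^Ln^{O(1)}$ a concurrent set of size at least $\CT(N)^\beta$, where
\[
\beta=1-\frac{8\log\log L}{\log L}.
\]
In particular, taking $L=\max(L_0,\lceil\log n\rceil)$, the threshold can be approximated in polynomial time within a factor $\CT(N)^{O(\log\log\log n/\log\log n)}$.
\end{theorem}

\subsection{The algorithm}

The first lemma is the unique coverage argument of~\cite{DFHS08}, applied to a partial order.

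\begin{lemma}\label{lem:centers}
Given a partial order $W$ with $m\ge1$ elements, one can compute in polynomial time a set $W'\subseteq W$ of size at least $m/(6\lg m)$, and for each $b\in W'$ a \emph{center} $c(b)\in W$ with $c(b)\ge b$, such that comparable elements of $W'$ have the same center.
\end{lemma}
\begin{proof}
Let $d(b)$ be the number of elements $\ge b$. For some $j$, at least $m/\lg m$ elements satisfy $2^j\le d(b)<2^{j+1}$. Select every element of $W$ independently with probability $p=2^{-j-1}$. Let $W'$ contain those $b$ for which exactly one selected element is $\ge b$, and let $c(b)$ be this element. By transitivity, comparable elements of $W'$ have the same center. If $2^j\le d(b)<2^{j+1}$, then $b\in W'$ with probability $d(b)p(1-p)^{d(b)-1}\ge1/(2e)>1/6$. The method of conditional expectations makes the construction deterministic. \qed
\end{proof}

We process $\Gamma_1,\ldots,\Gamma_q$ in this order, and the nodes of each graph in reverse topological order. For every node $v$ we compute a list $\cS(v)$ of solutions at $v$. Let $\bot$ be a formal node, incomparable with all others. For a node $c$, or $c=\bot$, let $A(v,c)$ be a heaviest member of $\cS(v)$ that avoids $c$, and let $G(v,c)$ be its weight. We put $A(\bot,c)=\emptyset$ and $G(\bot,c)=0$.

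A call of $\Gamma_i$ is given the weight $G(r_i,\bot)$, where $r_i$ is the root of $\Gamma_i$. By Proposition~\ref{prop:reduction}, all values $G(v,c)$ are integers between $0$ and $n$, and the solution $A(r_q,\bot)$ expands to a concurrent set of size $G(r_q,\bot)$. This set is the output.

We need one subroutine. Let $X\subseteq\Inev(w)$ be a set of processed nodes, and let $\theta\ge1$. On $\{b\in X\mid G(b,\bot)\ge\theta\}$ define
\[
 b\sqsubset b' \quad\text{iff}\quad b<b' \text{ and } G(b,b')<\theta.
\]
This is a strict partial order, since $G(b,b'')\le G(b,b')$ whenever $b'\le b''$. Compute a largest $\sqsubset$-antichain $W$, and apply Lemma~\ref{lem:centers} to $(W,\le)$. For $b\in W'$ let $A_b=A(b,c(b))$ if $c(b)\ne b$, and $A_b=A(b,\bot)$ otherwise. Let $\Flat_\theta(X)$ be the union of the $A_b$; it is empty if $W$ is.

Each $A_b$ has weight at least $\theta$. It also avoids every other $b'\in W'$, because $b<b'$ implies $b'\le c(b')=c(b)$. The zones of the nodes of $X$ are disjoint, and so we obtain:
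\begin{quote}
(W) If $X$ contains $m\ge1$ nodes such that $G(b,\bot)\ge\theta$ and $G(b,b')\ge\theta$ for all distinct $b,b'$ among them, then $\wt(\Flat_\theta(X))\ge\theta m/(6\lg m)$.
\end{quote}

The list $\cS(v)$ always contains $\emptyset$, and it contains $\{v\}$ if $v$ is weighted. If $v$ is a choice node, then for every $c$ and every $\theta\in\{1,\ldots,n\}$ we add the following sets.
\begin{enumerate}
\item[(R1)] For every successor $t$ of $v$: the union of the $A(b,c)$ over all $b\in\Ch(v,t)$ with $b\le c$.
\item[(R2)] For every successor $t$ and every $z\in\Ch(v,t)$: the union of $A(z,c)$ and the $A(b,z)$ over all $b\in\Ch(v,t)$ with $b<z$ and $b\not\le c$.
\item[(R3)] For every $w>v$, and every $z$ such that $z=\bot$ or $w\le z\in Z(v)$: the set $A(z,c)\cup\Flat_\theta(X)$, where
\[
X=\{b\in\Inev(w)\cap Z(v)\mid b\not\le c \text{ and $b$ is incomparable with $z$}\}.
\]
\item[(R4)] The solution returned by Lemma~\ref{lem:pack} for $a=v$, the parameter $L$, and all items $(b,A,\lfloor\wt(A)/\theta\rfloor)$ such that $b\in Z(v)\setminus\{v\}$, $A\in\cS(b)$, $A$ avoids $c$, and $\wt(A)\ge\theta$.
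\end{enumerate}

All these sets avoid $c$, and by Lemmas~\ref{lem:combine} and~\ref{lem:pack} they are disjoint unions and solutions at $v$. For (R3), apply Lemma~\ref{lem:combine} to a strategy that follows a path from $v$ to $w$, and on to $z$ if $z\neq\bot$. The lists have polynomial length, so the running time is $16^Ln^{O(1)}$.

\subsection{The approximation guarantee}

Assume $\CT(N)\ge1$. We build a tree $\cT$ from an optimal solution of $\Gamma_q$ under the true weights, chosen without nodes of weight $0$. Take a tree $\cT_\sigma(r)$ containing the solution, and keep only the ancestors of its elements. To every call in the solution attach, as its only child, the root of a tree built in the same way for the called graph. We call the trees glued together in this way \emph{copies}. Each copy has its own solution and its own strategy $\sigma$.

The leaves of $\cT$ are $\CT(N)$ tasks. Let $k(v)$ be the number of leaves among the descendants of $v$. Let $c$ be $\bot$ or a node of the graph of $v$. We say that $c$ is \emph{free for $v$} if it is avoided by the descendants of $v$ that belong to the solution of the copy of $v$. Since this solution is an antichain, we have:
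\begin{quote}
(F) Every node in the copy of $v$ that is unrelated to $v$ is free for $v$. If $c$ is free for $v$, then it is free for all descendants of $v$ in the same copy. If $c$ is free for a call $v$ with child $r'$, then $G(v,c)=G(r',\bot)$.
\end{quote}
Call a node $v$ of $\cT$ \emph{$\theta$-good} if $G(v,c)\ge\theta$ for every $c$ that is free for $v$. The next two lemmas collect good nodes, first from a few subtrees and then along a path. In both, $\theta$ is a positive integer.

\begin{lemma}\label{lem:few}
Let $\cU$ be a set of at most $L$ pairwise unrelated $\theta$-good descendants of a node $a$ of $\cT$, and let $c$ be free for $a$. Then $G(a,c)\ge\theta|\cU|/(12\lg L)$. If all nodes of $\cU$ are leaves, then $G(a,c)\ge|\cU|$.
\end{lemma}
\begin{proof}
If a node $u$ has an ancestor in some copy, we call the lowest such ancestor its \emph{representative} in that copy. It is $u$ itself or a call. We start with a claim.

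\smallskip\noindent\emph{Claim.}
Let $\cU'\subseteq\cU$. Suppose that each $u\in\cU'$ has a solution $A_u\in\cS(u)$ of weight at least $\theta$ that avoids the representatives, in the copy of $u$, of the other nodes of $\cU'$. Suppose also that $A_u$ avoids $c$ if $u$ is in the copy of $a$. Then $G(a,c)\ge\theta|\cU'|$.

\smallskip
Let $v$ be $a$ or the root of a copy attached further down. Put $c_v=c$ in the first case and $c_v=\bot$ in the second. We show bottom-up that $G(v,c_v)$ is at least $\theta$ times the number of descendants of $v$ in $\cU'$. This is clear if there are none or if $v\in\cU'$, and it follows from (F) if $v$ is a call. Otherwise the representatives of these descendants in the copy of $v$ are pairwise unrelated proper descendants of $v$. A representative $u\in\cU'$ gives an item of (R4) with solution $A_u$. Any other representative $x$ is a call and gives an item with solution $\{x\}$. By induction, its score is at least the number of descendants of $x$ in $\cU'$. By (F) and the hypothesis, these items avoid $c_v$ and are compatible. Since $|\cU'|\le L$, rule (R4) proves the claim.

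For leaves we apply the claim with $A_u=\{u\}$ and $\theta=1$. In general, consider the nodes $u\in\cU$ that lie in the copy of $a$ and satisfy $u\le c$. If they make up at least half of $\cU$, we apply the claim to them with $A_u=A(u,c)$.

Otherwise we discard them. On the remaining nodes define $u\preceq u'$ if $u'$ has a representative $y$ in the copy of $u$ and $u\le y$. This is a partial order. For transitivity, observe that if $u\preceq u'\preceq u''$ and $u'$ is not in the copy of $u$, then $u'$ and $u''$ have the same representative there. Lemma~\ref{lem:centers} yields a set $\cU'$ of size at least $|\cU|/(12\lg L)$, with centers. If $u$ is its own center, let $A_u=A(u,\bot)$. Otherwise let $A_u=A(u,y_u)$, where $y_u$ represents the center of $u$ in the copy of $u$. The node $y_u$ is unrelated to $u$, so $\wt(A_u)\ge\theta$ in both cases.

Let $y$ represent another node $u'\in\cU'$ in the copy of $u$. If $u\not\le y$, then $A_u$ avoids $y$. If $u\le y$, then $u\prec u'$. So $u$ and $u'$ have the same center, which is not $u$, and $y\le y_u$. Again $A_u$ avoids $y$. Finally, if $u$ is in the copy of $a$, then $u\not\le c$, and so $A_u$ avoids $c$. The claim applies. \qed
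\end{proof}

\begin{lemma}\label{lem:path}
Consider a downward path of inner nodes of $\cT$ starting at $u$. Let $B$ be a set of $m<K$ nodes off the path, each of them $\theta$-good and a child of a node of the path. If $c$ is free for $u$, then $G(u,c)\ge\theta m/(24\lg^2K)$.
\end{lemma}
\begin{proof}
Consider the nodes $b\in B$ that lie in the copy of $u$ and satisfy $b\le c$. Their ancestors in this copy are also $\le c$. If there are at least $m/2$ of them, then applying (R1) along the path gives $G(u,c)\ge\theta m/2$. Otherwise we discard them.

Cut the path after every call. A piece consists of choice nodes $v_1,\ldots,v_\ell$ of one copy, followed by a call $v_{\ell+1}$. If the last piece does not end in a call, we put $v_{\ell+1}=\bot$. For all pieces but the first, replace $c$ by $\bot$. Let $m'$ be the number of remaining nodes of $B$ whose parent is in the piece. None of them is $\le c$. We prove
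\begin{equation}\label{eq:piece}
G(v_1,c)\ \ge\ G(v_{\ell+1},c)+\frac{\theta m'}{12\lg^2K}.
\end{equation}
By the last part of (F), adding these inequalities proves the lemma.

Call a child $b\in B$ of $v_j$ \emph{early} if $b<v_{j+1}$, and \emph{late} otherwise. Rule (R2) with $z=v_{j+1}$, together with (F), shows that $G(v_j,c)$ is at least $G(v_{j+1},c)$ plus $\theta$ times the number of early children of $v_j$. In particular, $G(v_j,c)$ is nonincreasing in $j$. This proves (\ref{eq:piece}) if at least $m'/2$ of the nodes are early. So assume that at least $m'/2$ are late.

Let $u_1,\ldots,u_p$ be those $v_j$ that have a late child, in the order of the path, and let $u_{p+1}=v_{\ell+1}$. Note that $p<K$. For a late child $b$ of $u_i$, let $j(b)$ be the largest $j\le p$ with $u_j\le b$, and call $[i,j(b)]$ the \emph{interval} of $b$. It has two properties.
\begin{itemize}
\item If $j$ is in the interval, then $b\in\Inev(\sigma(u_j))$. For $j=i$ this is the definition of a child. For $j>i$ we have $\sigma(u_i)\le u_j<b$, and Lemma~\ref{lem:zones}(a) applies.
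\item If $j(b)<j\le p+1$, then $b$ and $u_j$ are incomparable. Since $b$ is late, (T) gives $b\not\le u_j$. Further, $u_j\not\le b$ by the choice of $j(b)$ if $j\le p$, and by (F) if $u_j$ is the call that ends the piece.
\end{itemize}

The \emph{rank} of $b$ is the largest $s$ such that its interval contains a multiple of $2^s$. Some rank $s$ is shared by at least $m'/(2\lg K)$ late nodes. The interval of such a node contains exactly one odd multiple $\mu$ of $2^s$, and lies strictly between $\mu-2^s$ and $\mu+2^s$. Let $m_\mu$ be the number of nodes of rank $s$ whose interval contains $\mu$. For each odd multiple $\mu\le p$ of $2^s$ apply (R3) with
\[
v=u_{\mu-2^s+1},\qquad w=\sigma(u_\mu),\qquad z=u_{\min(\mu+2^s+1,\;p+1)}.
\]
By the two properties, the set $X$ of this rule contains the $m_\mu$ nodes. They are $\theta$-good and pairwise unrelated, so (F) and (W) give
\[
G(v,c)\ge G(z,c)+\frac{\theta m_\mu}{6\lg K}.
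\]
The node $z$ for one value of $\mu$ is the node $v$ for the next. Adding the inequalities, and using monotonicity at both ends of the piece, yields (\ref{eq:piece}). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:approx}]
Choose $L_0$ so large that $\beta>0$ and $\log L\ge10^4$ for all $L\ge L_0$. We show by induction on $k=k(a)$ that $G(a,c)\ge k^\beta$ for every node $a$ of $\cT$ and every $c$ free for $a$. The theorem is the case $a=r_q$, $c=\bot$. If $k\le L$, then Lemma~\ref{lem:few} gives $G(a,c)\ge k$. So let $k>L$.

Call a descendant $v$ of $a$ \emph{heavy} if $k(v)>k/L$. Heavy nodes are inner nodes, and a set of pairwise unrelated heavy nodes has fewer than $L$ elements. A \emph{terminal} is a child of a heavy node that is not heavy itself. The numbers $k(b)$ of all terminals add up to $k$.

Put a terminal $b$ into class $i$ if $k/2^{i+1}<k(b)\le k/2^i$. Only classes with $2^{i+1}>L$ occur. Since $\sum_{i\ge1}1/(i(i+1))=1$, the numbers $k(b)$ of some class $i$ add up to at least $k/(i(i+1))$. Let $K=2^{i+1}>L$. The number $m$ of terminals in this class satisfies
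\[
\frac{K}{2\log^2K}\le m<K.
\]
By induction hypothesis they are $\theta$-good for $\theta=\lceil(k/K)^\beta\rceil$. From now on we ignore all other terminals.

Put a heavy node $v$ into level $j$ if $k/2^{j+1}<k(v)\le k/2^j$. There are at most $\log K$ levels, and a node has at most one child in its own level. So each level consists of fewer than $L$ maximal downward paths, whose first nodes are pairwise unrelated. Choose a level that contains the parents of at least $m/\log K$ terminals. Group its paths by their number of terminals, rounded down to a power of two. There are at most $\log K$ groups. Hence there are numbers $s$ and $\ell<L$, and $\ell$ paths of this level with at least $2^s$ terminals each, such that $\ell\,2^{s+1}\ge m/\log^2K$.

By Lemma~\ref{lem:path}, the first nodes of these paths are $\lceil\theta2^s/(24\lg^2K)\rceil$-good. Lemma~\ref{lem:few} and $\lg K\le2\log K$ now give
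\[
G(a,c)\ \ge\ \frac{\theta\,2^s\ell}{288\lg^3K}\ \ge\ \frac{\theta K}{10^4\log^7K}\ \ge\ k^\beta\cdot\frac{K^{1-\beta}}{\log^8K}.
\]
Since $\log\log x/\log x$ is decreasing for $x\ge L_0$ and $K>L$, we have $K^{1-\beta}\ge\log^8K$. \qed
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first obtain an arbitrarily large constant gap with nets of quadratic size, and then amplify it by substituting a net into itself. It is essential for the second step that the exponent of the size does not depend on the gap.

\subsection{Every constant factor is NP-hard}

A \emph{covering system} of arity $d$ on $[M]=\{1,\ldots,M\}$ assigns to every $x\in[M]$ a set $S(x)\subseteq[M]$ with $|S(x)|\le d$, and a nonempty family of subsets of $S(x)$, the \emph{options} of $x$. A set $W\subseteq[M]$ \emph{serves} $x$ if it contains an option of $x$. The following lemma is derived in the Appendix from the PCP of~\cite{MR10}.

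\begin{lemma}\label{lem:cover}
For all $\delta,\eta\in(0,1)$ there are constants $d$ and $C$ with the following property. Given a 3-CNF formula $\varphi$ of sufficiently large size $\nu$ and a multiple $M\ge C\nu^2$ of $C$, one can compute in time polynomial in $M$ a covering system of arity $d$ on $[M]$ such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, some set of size at most $\delta M$ serves all elements;
\item otherwise, every set of size at most $(1-\eta)M$ serves at most $\eta M$ elements.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:gap}
For every integer $g\ge2$, the following problem is NP-hard, by a reduction that maps 3-CNF formulas of size $\nu$ to nets with $O(\nu^2)$ nodes:
\begin{quote}
{\bf Given}: An acyclic, sound free-choice workflow net $N$ and a number $k\geq 1$ such that $\CT(N)\ge gk$ or $\CT(N)\le k$.\\
{\bf Decide}: Does $\CT(N)\ge gk$ hold?
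\end{quote}
Satisfiable formulas are mapped to positive instances.
\end{theorem}
\begin{proof}
Let $h=4g$, $\eta=1/h$ and $\gamma_h=1/2$. For $j=h-1,\ldots,1$ let $d_j$ and $C_j$ be the constants of Lemma~\ref{lem:cover} for $\delta=\gamma_{j+1}/2$ and $\eta$, and put $\gamma_j=\gamma_{j+1}/(2(d_j+1))$. Let $M=\nu^2\prod_jC_j$, and compute the corresponding $h-1$ covering systems on $[M]$. Let $S_j(x)$ be the set $S(x)\cup\{x\}$ of the $j$-th system. For $j=h$, put $S_h(x)=\emptyset$ and give $x$ the single option $\emptyset$.

The net has a \emph{step} $(j,x)$ for every $j\le h$ and $x\in[M]$, built as follows.
\begin{itemize}
\item There are an output place $o_{j,x}$ and a place $e_{j,x,y}$ for each $y\in S_j(x)$.
\item The \emph{entries} of the step are a new input place if $j=1$, and all places $e_{j-1,x',x}$ otherwise. There is at least one entry, since $x\in S_{j-1}(x)$.
\item For every option $U$ of $x$ in the $j$-th system there are a task and two transitions. The first consumes all entries, and marks the task and the places $e_{j,x,y}$ with $y\notin U$. The second consumes the task, and marks $o_{j,x}$ and the places $e_{j,x,y}$ with $y\in U$.
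\end{itemize}
The net is acyclic and free-choice, and has $O(\nu^2)$ nodes. It is sound, because every maximal occurrence sequence executes every step exactly once, with an arbitrary option. We take $k=2M$.

Let $\varphi$ be satisfiable. Put $W_1=\emptyset$. Let $W_{j+1}$ be the union of the sets $S_j(x)$ with $x\in W_j$ and of a set of size at most $\gamma_{j+1}M/2$ that serves all elements in the $j$-th system. By induction, $|W_j|\le\gamma_jM\le M/2$. For $j=1,\ldots,h$ start all steps $(j,x)$ with $x\notin W_j$, using options contained in $W_{j+1}$ if $j<h$. This is possible, because only entries of steps $(j+1,y)$ with $y\in W_{j+1}$ remain unmarked. So $\CT(N)\ge hM/2=gk$.

Let $\varphi$ be unsatisfiable, and consider a reachable marking. Let $W_j$ be the set of those $x$ for which step $(j,x)$ has not started. Then $W_j\subseteq W_{j+1}$, and if a task of $(j,x)$ is marked and $j<h$, then $W_{j+1}$ serves $x$. Let $j^*$ be the largest index with $|W_{j^*}|\le(1-\eta)M$, or $0$ if there is none. For $j<j^*$ at most $\eta M$ steps $(j,x)$ have a marked task, by Lemma~\ref{lem:cover}. For $j>j^*$ fewer than $\eta M$ have started. So at most $M+h\eta M=k$ tasks are marked. \qed
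\end{proof}

\subsection{The factor $n^{O(1/\log\log n)}$ is not achievable under ETH}

\begin{theorem}\label{thm:eth}
Assume ETH, and let $\alpha,c\ge1$ be constants. No algorithm with running time $2^{O(\log^\alpha n)}$ approximates the concurrency threshold of acyclic, sound free-choice workflow nets within a factor $n^{c/\log\log n}$.
\end{theorem}
\begin{proof}
Fix an integer $g>2^{6\alpha c}$. Given $\varphi$, let $N$ and $k$ be as in Theorem~\ref{thm:gap}, where we give $N$ one input and one output place. Let $N_1=N$. We obtain $N_{t+1}$ by replacing every task $p$ of $N$ by a copy of $N_t$. The arcs into $p$ now enter the input place of the copy, and the arcs out of $p$ leave its output place.

The result is acyclic and free-choice. It is sound, because a token entering a copy can always be brought to its output place, and the copy is otherwise empty at that moment. The nonempty copies at a reachable marking correspond to a concurrent set of $N$, and they evolve independently. Hence $\CT(N_t)=\CT(N)^t$. This is at least $g^tk^t$ if $\varphi$ is satisfiable, and at most $k^t$ otherwise.

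Let $t=\lceil\nu^{1/(2\alpha)}\rceil$. For large $\nu$ the net $N_t$ has $n\le\nu^{3t}$ nodes. Since $\log n/\log\log n$ is increasing for large $n$,
\[
n^{c/\log\log n}\ \le\ 2^{3ct\log\nu/\log t}\ \le\ 2^{6\alpha ct}\ <\ g^t.
\]
So an algorithm as in the statement decides whether $\varphi$ is satisfiable. Constructing $N_t$ and running the algorithm takes time $2^{O((t\log\nu)^\alpha)}=2^{o(\nu)}$, contradicting ETH. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have refined the NP-completeness theorem of~\cite{MEV18} in two directions. The concurrency threshold $k$ of a sound free-choice workflow net can be computed in time $2^{O(k)}n^{O(1)}$, and under ETH this dependence on $k$ is optimal. In polynomial time it can be approximated within $n^{O(\log\log\log n/\log\log n)}$, but under ETH not within $n^{O(1/\log\log n)}$.

A factor of at most $O(\log\log\log n)$ between the two exponents remains open. It comes from the polylogarithmic loss in each step of our induction, whereas each level of our hard instances contributes an arbitrarily large constant. We have neither optimized nor implemented the algorithms, and the constants in Theorem~\ref{thm:approx} make it a purely asymptotic result.

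\appendix
\section*{Appendix}

\subsection*{Proof of Proposition~\ref{prop:reduction}}

A \emph{cluster} of a free-choice net is a maximal set of places with the same postset, together with this postset. All transitions of a cluster are enabled at the same markings. The \emph{cluster graph} has an edge from $h$ to $h'$ if a transition of $h$ has an output place in $h'$.

Call a free-choice net with places $i$ and $o$ \emph{tame} if:
\begin{itemize}
\item ${}^\bullet i=\emptyset$, and $o$ is the only place with empty postset;
\item it has agents and domains with the properties listed in Section~\ref{sec:prelim};
\item the marking $\{o\}$ is reachable from every marking reachable from $\{i\}$;
\item every cluster is reachable from the cluster of $i$ in the cluster graph.
\end{itemize}
Sound free-choice workflow nets are tame. Tame nets are 1-safe, so we treat markings as sets. We let places carry weights, initially $1$ for tasks and $0$ otherwise, and write $\CT$ for the largest weight of a reachable marking. In a tame net a token can be steered along any path:
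\begin{quote}
(P) Let a reachable marking $M$ mark a place in the cluster of $t_0$, and let each $t_j$ with $j<m$ have an output place in the cluster of $t_{j+1}$. Then some occurrence sequence from $M$ contains $t_0\ldots t_m$ as a subsequence.
\end{quote}
Indeed, the token is consumed on the way to $\{o\}$. At that moment $t_0$ is enabled, so we can fire it and repeat the argument.

\subsubsection{Loops.}
A \emph{loop} is a strongly connected component $C$ of the cluster graph that contains a cycle. Let $\Delta$ be the union of the domains of its places. Agents move along edges of the cluster graph, so an agent that leaves $C$ never returns. An \emph{exit transition} is a transition of $C$ with an output place outside $C$. There is at least one, and an \emph{exit cluster} is a cluster containing one.

After an exit transition $t$ has fired, no place of $C$ is marked, then or later. Otherwise we could fire $t$ again by (P), although one of its agents has left $C$. In particular, all output places of $t$ lie outside $C$.

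Further, $\dom(t)=\Delta$. By (P), some occurrence sequence fires a transition of every cluster of $C$ and then $t$. No exit transition has fired before this last step, so at that point all agents of $\Delta$ are in $C$. After it, none is.

We call the other transitions of exit clusters \emph{repeat transitions}. Every exit cluster has one, since it lies on a cycle. We define two nets. In both we delete the clusters that are not reachable from the input place.
\begin{itemize}
\item The \emph{body} $N^C$ consists of the clusters of $C$ and two new places $i_C,o_C$ with domain $\Delta$ and weight $0$. The transitions of each exit cluster are replaced by a single transition from its places to $o_C$. For each repeat transition $t$ we add a transition from $i_C$ to $t^\bullet$.
\item The \emph{cut net} $N/C$ is $N$ with a new place $x_C$ with domain $\Delta$ and weight $\CT(N^C)$. The transitions of each exit cluster are replaced by a single transition from its places to $x_C$. For each exit transition $t$ we add a transition from $x_C$ to $t^\bullet$.
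\end{itemize}

An occurrence sequence of $N$ has up to three phases. They are separated by the first firing of a transition of an exit cluster and by the firing of an exit transition. In the first and the third phase, $N$ and $N/C$ behave identically. In the second phase all agents of $\Delta$ are in $C$, so the transitions inside and outside $C$ act on disjoint sets of places. Outside $C$ the marking evolves as in $N/C$ with $x_C$ marked. Inside $C$ it evolves, since the last repeat transition, as in $N^C$.

Conversely, once an exit cluster is enabled, (P) allows us to reach and fire any repeat or exit transition. No exit transition fires on the way, since it would empty $C$, and the transitions outside $C$ can be omitted. It follows that the reachable markings of $N$ are exactly
\begin{itemize}
\item the reachable markings of $N/C$ that do not contain $x_C$, and
\item the markings $(M\setminus\{x_C\})\cup M'$, where $M\ni x_C$ is reachable in $N/C$, and $M'\notin\{\{i_C\},\{o_C\}\}$ is reachable in $N^C$.
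\end{itemize}
The same correspondence turns sequences leading to $\{o\}$ in $N$ into sequences leading to the final markings of $N/C$ and $N^C$. So both nets are tame, and $\CT(N)=\CT(N/C)$.

Call a strongly connected component with a cycle of $C$ minus its exit clusters a \emph{subloop} of $C$. The place $x_C$ lies on no cycle. So the loops of $N^C$ are subloops of $C$, and the loops of $N/C$ are subloops of $C$ or other loops of $N$. The clusters of these loops are unchanged by the construction. Hence the body of a loop is the same net wherever this loop arises.

The loops of $N$, their subloops, and so on form a laminar family with at most $n$ members. In $N$, and in every body that arises, we cut loops until none is left. We obtain at most $n+1$ acyclic tame nets of polynomial size. Their places of nonzero weight are tasks and places $x_C$. We regard $x_C$ as a call of the acyclic net obtained from $N^C$, and order the nets by increasing size of the loop, with the net obtained from $N$ last. The description of the reachable markings gives (1)--(3), provided we can turn each acyclic net into a consistent choice graph whose solutions are the sets of tasks and calls that can be marked together.

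\subsubsection{Acyclic nets.}
The nodes of the choice graph are the places, the transitions, and the clusters other than $\{o\}$. Edges lead from a place to its cluster, from a cluster to its transitions, and from a transition to its output places. The clusters are the choice nodes, and the tasks and calls are the weighted nodes. We add a root that chooses between $i$ and a new sink.

Since agents move along an acyclic graph, no place receives a token twice in an occurrence sequence, and each cluster fires at most once. Fix a strategy $\sigma$, and fire transitions selected by $\sigma$ as long as possible. By tameness and free choice, the sequence ends in $\{o\}$. So the places, clusters and transitions occurring in it are exactly the nodes of $R_\sigma(i)$. In particular, $R_\sigma(i)$ contains all places of each of its clusters. Every reachable marking is contained in some set $R_\sigma(i)$. We make two observations.
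\begin{itemize}
\item Places $p<p'$ are never marked together. Otherwise, by (P), $p'$ could receive a second token. (This is also shown in~\cite{PKB24}.)
\item Let $A\subseteq R_\sigma(i)$ be a set of places with no $\sigma$-path between any two of them. Then $A$ can be marked. Indeed, fire those transitions of the above sequence that are not reachable from $A$ by a $\sigma$-path. This produces all tokens of $A$ and consumes none of them.
\end{itemize}
Hence the sets of places that can be marked together are the antichains contained in some $R_\sigma(i)$, as required. Further, any two places $p<p'$ of $R_\sigma(i)$ are joined by a $\sigma$-path.

To prove consistency, let $x<y$ be arbitrary nodes of $R_\sigma(i)$, and take a path from $x$ to $y$. If it contains no place, then it is a $\sigma$-path, because $y\in R_\sigma(i)$. Otherwise let $p'$ be its last place. Then $p'\in R_\sigma(i)$, and there is a $\sigma$-path from $p'$ to $y$. Let $p=x$ if $x$ is a place, and let $p$ be a place of the cluster of $x$ otherwise. Then $p\in R_\sigma(i)$ and $p\le p'$. So there is a $\sigma$-path from $p$ through $p'$ to $y$, and it passes through $x$. \qed

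\subsection*{Proof of Lemma~\ref{lem:cover}}

We use two known results.
\begin{itemize}
\item \emph{Projection games}~\cite{MR10}. For every $\varepsilon>0$ there are finite alphabets $\Sigma,\Sigma'$ and a polynomial reduction with the following property. It maps $\varphi$ to a bipartite multigraph with an edge set $E$ of size at most $\nu^{1+o(1)}$, and to maps $\pi_e\colon\Sigma\to\Sigma'$ for $e\in E$. A labeling of the left vertices by $\Sigma$ and of the right vertices by $\Sigma'$ satisfies $e$ if $\pi_e$ maps the label of its left end to the label of its right end. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies at most $\varepsilon|E|$ edges.
\item \emph{Expanders} (see~\cite{HLW06}). For every $\lambda>0$ there is a degree $d_0$ such that one can construct in polynomial time, on any number of vertices, a $d_0$-regular multigraph whose transition matrix is within $\lambda$ of the averaging matrix in operator norm. A random walk with $r$ steps on this graph stays inside a set of density $\xi$ with probability at most $(\xi+\lambda)^r$.
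\end{itemize}

Let $q=\lceil1/\delta\rceil$, choose $\ell$ with $(1-1/q)^\ell\le\eta/2$, and let $\varepsilon=\eta^2/(16\ell^2)$. By repeating the edges as evenly as possible we can raise $|E|$ to any given number that is at least $\nu^2$. This at most doubles $\varepsilon$. We take $|E|=M/C$, for a constant $C$ defined below that does not depend on $E$.

\subsubsection{Construction.}
For every vertex of the game, put an expander with parameter $\lambda$ and degree $d_0$ on the set of its incident edges. The constant $\lambda$ depends only on $\eta$, $\Sigma$ and $\Sigma'$, and is fixed below. A \emph{test} is a walk $(e,f,f',e')$ that takes one step in the expander of the left end of $e$, one in that of the right end of $f$, and one in that of the left end of $f'$. There are $|E|d_0^3$ tests. A pair $(a,a')\in\Sigma^2$ \emph{fits} the test if $\pi_f(a)=\pi_{f'}(a')$.

Put a further expander, with parameter $\eta^2/32$, on the set of tests, and choose $r$ with $(1-\eta^2/32)^r\le\eta$. The number of its walks with $r$ steps is $|E|C_1$ for a constant $C_1$. Let $C_2=q^{|\Sigma|}$ and $C=C_1C_2$.

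The \emph{cloud} of an edge $e$ is the set $\{e\}\times[q]^\Sigma\times[C_1]$. For $a\in\Sigma$ let $B(e,a)$ contain the elements $(e,\omega,j)$ of the cloud with $\omega(a)=1$. The clouds have $M$ elements in total, and we identify them with $[M]$. We also assign to every $x\in[M]$ a walk of tests, using every walk $C_2$ times.

Let $S(x)$ be the union of the clouds of $e$ and $e'$ over all tests $(e,f,f',e')$ of the walk of $x$. Its size is bounded by a constant $d$. The options of $x$ are $S(x)$ itself and all sets obtained as follows: choose a fitting pair $(a,a')$ for each test of the walk, and take the union of the sets $B(e,a)\cup B(e',a')$.

\subsubsection{Satisfiable formulas.}
Take a labeling that satisfies all edges, and let $a_e$ be the label of the left end of $e$. Then $(a_e,a_{e'})$ fits every test $(e,f,f',e')$. So $\bigcup_eB(e,a_e)$ serves all elements, and its size is $M/q\le\delta M$.

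\subsubsection{Unsatisfiable formulas.}
Let $|W|\le(1-\eta)M$. Call an edge \emph{thin} if $W$ contains less than a fraction $1-\eta/2$ of its cloud. At least a fraction $\eta/2$ of the edges is thin. Let $\Lambda(e)=\{a\mid B(e,a)\subseteq W\}$. Any $\ell$ of the sets $B(e,a)$ cover a fraction $1-(1-1/q)^\ell$ of the cloud, so $|\Lambda(e)|<\ell$ if $e$ is thin.

Call a test \emph{violated} if $e$ and $e'$ are thin and no pair in $\Lambda(e)\times\Lambda(e')$ fits it. If the walk of $x$ contains a violated test, then $W$ does not serve $x$. By the choice of $r$, it suffices to show that at least a fraction $\eta^2/16$ of the tests is violated.

Consider first \emph{ideal} tests, in which $e$ is uniform and each of the three steps moves to a uniformly random edge at the same vertex. Let $Q$ and $Q'$ be the operators that average over the edges with the same left end and the same right end, respectively. Both are orthogonal projections with respect to the uniform distribution on $E$. If $\chi$ is the indicator of the thin edges, then $e$ and $e'$ are both thin with probability
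\[
\langle\chi,QQ'Q\chi\rangle=\|Q'Q\chi\|^2\ge\eta^2/4.
\]

Let $p$ be the probability that both are thin and the ideal test is not violated. We label the game at random. Each left vertex picks a random incident edge $e$ and a random label in $\Lambda(e)$. Each right vertex picks a random incident edge $f'$, a random edge $e'$ with the same left end as $f'$, and a random $a'\in\Lambda(e')$, and takes the label $\pi_{f'}(a')$. If a list is empty, an arbitrary label is used. For a uniformly random edge $f$, the choices of its two ends form an ideal test $(e,f,f',e')$. So $f$ is satisfied with probability at least $p/\ell^2$. Hence $p\le2\varepsilon\ell^2=\eta^2/8$, and an ideal test is violated with probability at least $\eta^2/8$.

Finally, let the \emph{type} of an edge $e$ consist of $\Lambda(e)$, $\pi_e$, and whether $e$ is thin. The number of types is bounded by a constant $\tau$ that depends only on $\Sigma$ and $\Sigma'$. Whether a test is violated depends only on the types of its four edges. The probability of a given sequence of four types in an ideal test is $\langle\mathbf{1},D_1QD_2Q'D_3QD_4\mathbf{1}\rangle$, where the $D_j$ are diagonal $0/1$ matrices. Replacing the three averaging operators by the expanders changes it by at most $3\lambda$. With $\lambda=\eta^2/(48\tau^4)$, at least a fraction $\eta^2/16$ of the actual tests is violated. \qed

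\end{document}
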